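# Adaptive minimax optimality of matching estimators of average and quantile treatment effects under arbitrary overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matching is often preferred to weighting when propensity scores are extreme, yet the theory of matching on estimated scores largely assumes that they are not. In this article, we study de-biased matching on the ranks of an arbitrary estimated propensity score. With one match per unit and no tuning, this estimator attains the minimax risk up to a constant for every degree of overlap and every distribution of the errors in the propensity and prognostic scores. We determine this risk and show that no prespecified trimming or normalization of doubly robust weights attains it. We also establish multiple robustness, efficient inference and guarantees for quantiles.

## 1 Introduction

Adjustment for confounding usually starts from estimates of two scores: the propensity score and the prognostic score (Hansen, 2008). The augmented inverse probability weighting (AIPW) estimator combines them so that its bias is bounded by the product of their errors (Chernozhukov et al., 2018). If propensity scores are bounded away from zero and one, and only the sizes of the errors are known, this product cannot be improved (Balakrishnan et al., 2023; Jin and Syrgkanis, 2024). When overlap is weak, however, AIPW can perform poorly even with a good outcome model (Kang and Schafer, 2007; Yang et al., 2026).

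Matching does not invert the estimated propensity score. For this reason, Yang and Zhang (2020), building on Antonelli et al. (2018), proposed de-biased matching on several candidate propensity and prognostic scores. In their simulations it outperforms weighting when some propensity scores are extreme. Their theorems, like those of Abadie and Imbens (2016) and He and Han (2024), assume strict overlap and a correct parametric model, and so do not explain this finding. Other simulation studies disagree about the relative merits of the two approaches (Frölich, 2004; Busso et al., 2014). Three questions arise:

1. What accuracy is attainable with imperfect scores under arbitrary overlap?
2. Can one procedure attain it without knowing the overlap or the errors of the scores?
3. Is matching such a procedure, and is weighting?

Several partial answers are available. Khan and Tamer (2010) and Ma and Wang (2020) studied irregular rates and trimming under weak overlap. Armstrong and Kolesár (2021) and Viel (2026) analyzed matching on covariates with a smooth regression function. The closest work is that of Dorn (2026), who obtained valid Wald intervals for thresholded AIPW with black-box scores. He assumes polynomial propensity tails, and his rule for the threshold encodes the relative accuracy of the two scores. Isotonic calibration (van der Laan et al., 2025) needs no threshold, but its guarantees assume strict overlap and carry an $n^{-1/3}$ calibration error. Bonvini et al. (2024) and Gu et al. (2026) improved the product rate by using additional structure.

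In this article, we answer the three questions for bounded outcomes. Among treated units, sort three quantities separately in decreasing order: the true inverse propensity score, the relative error of the estimated propensity score, and the error of the prognostic score. We show that the minimax risk is a noise term plus the integral of the product of these three sorted curves. A single matching estimator attains this risk for all choices of the curves. It is therefore optimal whichever rearrangement-invariant norms are used to measure the errors. To our knowledge, no estimator was previously known to have this property, even for mean squared errors.

The ingredients of the estimator are classical. Taking the next donor in a sorted file is the sequential hot deck (Bailar et al., 1978), and the resulting weights resemble the spacings of Lewbel and Schennach (2007). The de-biasing step is that of Abadie and Imbens (2011), and Cattaneo et al. (2025) studied matching on covariate ranks. Lin et al. (2023) related matching to AIPW by letting the number of matches diverge. Our key step is a finite-sample identity. Even with one match, the estimator equals an AIPW estimator, up to a small remainder, for *every* bounded monotone weight function at once. The proof can then choose the trimming level with knowledge of the truth.

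Section 2 introduces notation and assumptions, and Section 3 defines the estimator. Section 4 gives the risk bound, its optimality, multiple robustness and inference. Section 5 treats quantiles, Section 6 compares matching with weighting, and Section 7 concludes. The supplementary material contains the proofs.

## 2 Notation, assumptions, and error profiles

Let $(X_i,A_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,A,Y)$, where $A$ is a binary treatment and $Y=Y(A)$. Write $e(X)=\mathbb P(A=1\mid X)$ and $\mu(X)=\mathbb E(Y\mid A=1,X)$.

**Assumption 1.** $0<e(X)<1$ almost surely.

**Assumption 2.** $\{Y(0),Y(1)\}$ is independent of $A$ given $X$.

**Assumption 3.** $0\le Y\le1$.

Following Yang and Zhang (2020), we estimate the two potential outcome means separately. We present results for $\psi=\mathbb E\{Y(1)\}=\mathbb E\{\mu(X)\}$. Exchanging the treatment labels gives results for $\mathbb E\{Y(0)\}$, and the two upper bounds add to give one for the average treatment effect (ATE).

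The estimated scores $\hat e$ and $\hat\mu$ are arbitrary measurable functions with values in $[0,1]$. They are trained on independent data and treated as fixed. With cross-fitting, the results apply within each fold.

Define the treated measure $\nu(B)=\mathbb P(A=1,X\in B)$. The decreasing rearrangement of a function $f$ is
$$f^*(s)=\inf\{\lambda\ge0:\nu(|f|>\lambda)\le s\},\qquad 0<s\le1 .$$
Let $g=\ell\circ\hat e$, where $\ell:[0,1]\to[0,1]$ is any nondecreasing function, for example the identity. Put
$$w=\frac1e,\qquad \eta=\frac{|e-g|}{\max(e,g)},\qquad r=\mu-\hat\mu .$$
We call $w^*$, $\eta^*$ and $r^*$ the *profiles* of the problem. Our replacement for the usual product of errors is
$$I=\int_0^1w^*(s)\,\eta^*(s)\,r^*(s)\,ds. \tag{1}$$

Overlap is summarized by the curve
$$\Lambda(x)=\int_0^xw^*(s)\,ds=\sup\Big\{\mathbb E\,b(X):0\le b\le1,\ \int b\,d\nu\le x\Big\}.$$
This is the largest share of the population that a treated mass $x$ can represent. It is concave, with $\Lambda(0)=0$ and $\Lambda(1)=1$.

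Two errors that can be controlled on validation data are the Hellinger error and the prediction error among the treated:
$$\varepsilon^2=\mathbb E(\sqrt e-\sqrt g)^2,\qquad \delta^2=\int r^2\,d\nu .$$
To relate them to (1), define
$$\beta(\varepsilon,\delta)=\sup\Big\{\int_0^1w^*f_1f_2\,ds:\ 0\le f_1,f_2\le1,\ \|f_1\|_2\le\varepsilon,\ \|f_2\|_2\le\delta\Big\},\qquad \sigma_n=\beta(n^{-1/2},1).$$
Since $e\eta^2\le4(\sqrt e-\sqrt g)^2$, we have $I\le2\beta(\varepsilon,\delta)$. The quantity $\sigma_n$ is the noise level. By the Cauchy–Schwarz inequality, $\sigma_n^2\le\mathbb E(1/e)/n$.

**Lemma 1.** For $0<x\le y\le1$, let $\omega(x,y)^2=\Lambda(x)^2+x\int_x^yw^*(s)^2ds$. Then
$$\omega(x,y)\le\beta(\sqrt x,\sqrt y)\le3\,\omega(x,y).$$

**Example 1.** Suppose that $\mathbb P\{e(X)\le t\}\asymp t^\kappa$ for some $\kappa>0$. Then $\Lambda(x)\asymp x^{\kappa/(1+\kappa)}$, and Lemma 1 gives the orders in Table 1. If only the upper tail bound holds, the entries are upper bounds.

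*Table 1. Orders of $\sigma_n$ and $\beta(\varepsilon,\delta)$, where $m=\min(\varepsilon,\delta)$ and $\bar m=\max(\varepsilon,\delta)$.*

| Overlap | $\sigma_n$ | $\beta(\varepsilon,\delta)$ |
|---|---|---|
| strict | $n^{-1/2}$ | $\varepsilon\delta$ |
| $\kappa>1$ | $n^{-1/2}$ | $m\,\bar m^{(\kappa-1)/(\kappa+1)}$ |
| $\kappa=1$ | $(\log n/n)^{1/2}$ | $m\{1+\log(\bar m/m)\}^{1/2}$ |
| $\kappa<1$ | $n^{-\kappa/(1+\kappa)}$ | $m^{2\kappa/(1+\kappa)}$ |

## 3 Matching estimators of the ATE

### 3.1 De-biased rank matching

Sort the units in increasing order of $\hat e(X_i)$. Ties are broken by independent uniform variables, which we regard as part of $X$. From now on, $i$ denotes the position in this order.

Fix a number of matches $M\le n$. Let $\mathcal J_i$ consist of the first $M$ treated units among $i,i+1,\dots,n$, or all of them if there are fewer than $M$. Define
$$Z_j=Y_j-\hat\mu(X_j),\qquad \bar Z_i=\frac1M\sum_{j\in\mathcal J_i}Z_j,\qquad \bar Z_{n+1}=0 .$$
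The imputed outcome of unit $i$ is $\hat\mu(X_i)+\bar Z_i$, and the estimator is
$$\hat\psi=\frac1n\sum_{i=1}^n\{\hat\mu(X_i)+\bar Z_i\}=\frac1n\sum_{i=1}^n\{\hat\mu(X_i)+A_iW_iZ_i\}, \tag{2}$$
where $W_j=M^{-1}\#\{i:j\in\mathcal J_i\}$.

For $M=1$, a treated unit keeps its outcome, and a control unit borrows the residual of the next treated unit in the ranking. The matches do not depend on the outcomes or on the scale of $\hat e$.

### 3.2 Matching as simultaneous weighting

Let $\tilde\mu_i=\hat\mu(X_i)+\bar Z_{i+1}$. This prediction for unit $i$ uses neither $A_i$ nor $Y_i$.

**Lemma 2.** For every sample and every monotone sequence $h_1,\dots,h_n\ge0$,
$$\Big|\hat\psi-\frac1n\sum_{i=1}^n\{\tilde\mu_i+h_iA_i(Y_i-\tilde\mu_i)\}\Big|\le\frac{1+2M\max_ih_i}{n}.$$

The sum is an AIPW estimator with weights $h_i$, whereas $\hat\psi$ does not involve $h$. Every clipping level and every monotone recalibration of $\hat e$ is therefore available in the analysis, and none has to be chosen in practice.

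### 3.3 Multiply robust matching

As in Han and Wang (2013) and Yang and Zhang (2020), suppose that there are candidates $e^1,\dots,e^J$ and $\mu^1,\dots,\mu^K$, with values in $[0,1]$. Let $\mathbb P_n'$ denote the average over an independent validation sample of size $n$.

**Step 1.** With $0/0=0$, define
$$U_{jk}=\frac{e^k-e^j}{e^j+e^k}\Big(A-\frac{e^j+e^k}{2}\Big).$$
Let $\hat e$ be the candidate $e^j$ that minimizes $\max_k\mathbb P_n'U_{jk}$.

**Step 2.** Let $\hat\mu$ be the candidate $\mu^k$ that minimizes $\mathbb P'_n[A\{Y-\mu^k(X)\}^2]$.

**Step 3.** Compute (2) on the main sample.

Step 1 is a variant of the Hellinger-type selection rules of Baraud (2011). The matching variable is scalar for all $J$ and $K$.

## 4 Main results

### 4.1 A finite-sample risk bound

**Theorem 1.** Under Assumptions 1–3, for all $n$, $M\le n$, $\hat e$, $\hat\mu$ and nondecreasing $\ell$,
$$|\mathbb E\hat\psi-\psi|\le20\,I+13\,\Lambda(M/n),\qquad \mathbb V(\hat\psi)^{1/2}\le9\,\sigma_n .$$
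In particular, for $M=1$,
$$\{\mathbb E(\hat\psi-\psi)^2\}^{1/2}\le22\,\sigma_n+20\int_0^1w^*\eta^*r^*\,ds. \tag{3}$$

The theorem needs no smoothness, no density for the scores and no tail condition. Only the *true* inverse propensity score enters the bound, so small values of $\hat e$ do not inflate it. If $e$ is a nondecreasing function of $\hat e$, then $I=0$ for a suitable $\ell$, whatever $\hat\mu$ is. If $\delta\le n^{-1/2}$, then $I\le\sigma_n$, whatever $\hat e$ is.

### 4.2 Adaptive minimax optimality

We now show that (3) cannot be improved. Fix an atomless covariate law $P_X$ and scores with
$$0<\hat e<1,\qquad \tfrac14\le\hat\mu\le\tfrac34,\qquad p=P_X(\hat e\le1/2)>0 .$$
Let $\hat w^*,\hat\Lambda,\hat\beta,\hat\sigma_n$ be the quantities of Section 2 computed with $\hat e$ in place of $e$, and take $g=\hat e$.

For nonincreasing functions $\bar\eta,\bar r:(0,1]\to[0,1]$, let $\mathcal P(\bar\eta,\bar r)$ be the set of laws that satisfy Assumptions 1–3, have covariate law $P_X$, and obey
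$$\Lambda\le2\hat\Lambda,\qquad \eta^*\le\bar\eta,\qquad \int_0^1(r^*-\bar r)_+^2\,ds\le\frac1n. \tag{4}$$
The last condition says that $r^*\le\bar r$ up to a perturbation that $n$ observations cannot reliably detect.

**Theorem 2.** Let $M=1$ and $R=\hat\sigma_n+\int_0^1\hat w^*\bar\eta\,\bar r\,ds$. For every $n$, $\bar\eta$ and $\bar r$,
$$\frac{p}{64}\,R\ \le\ \inf_{\tilde\psi}\sup_{\mathcal P(\bar\eta,\bar r)}\mathbb E|\tilde\psi-\psi|\ \le\ \sup_{\mathcal P(\bar\eta,\bar r)}\{\mathbb E(\hat\psi-\psi)^2\}^{1/2}\ \le\ 84\,R .$$
The infimum is over all estimators, including those that know $P_X$, $\bar\eta$ and $\bar r$.

Taking suprema shows that $\hat\psi$ is minimax, within the same factor, over every union of the classes $\mathcal P(\bar\eta,\bar r)$. Such unions describe errors bounded in any $L^a(\nu)$, supremum or Orlicz norm, as well as errors confined to a small fraction of the treated. The case of mean squared errors is as follows.

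**Corollary 1.** Let $\varepsilon_0\in[0,1]$ and $\delta_0\in[n^{-1/2},1]$. Replace the last two conditions in (4) by $\varepsilon\le\varepsilon_0$ and $\delta\le\delta_0$. Then Theorem 2 holds with $R=\hat\sigma_n+\hat\beta(\varepsilon_0,\delta_0)$. The lower bound also holds for the ATE, even if $Y(0)$ is known and $1-\hat e$ satisfies the same Hellinger bound.

Table 1 thus lists minimax rates, and its first row recovers the result of Jin and Syrgkanis (2024). For $\kappa>1$ and equally accurate scores, root-$n$ estimation is possible exactly when the errors are $O(n^{-(\kappa+1)/(4\kappa)})$. The familiar $n^{-1/4}$ rule is the limit $\kappa\to\infty$. For $\kappa<1$, the product structure disappears, and the more accurate score alone determines the rate.

### 4.3 Multiple robustness

Let $\varepsilon_{\min}^2=\min_j\mathbb E(\sqrt e-\sqrt{e^j})^2$ and $\delta_{\min}^2=\min_k\int(\mu-\mu^k)^2d\nu$. Put
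$$\bar\varepsilon^2=\varepsilon_{\min}^2+\frac{\log(2J)}n,\qquad\bar\delta^2=\delta_{\min}^2+\frac{\log(2K)}n .$$

**Theorem 3.** Under Assumptions 1–3, the estimator of Section 3.3 with $M=1$ satisfies
$$\{\mathbb E(\hat\psi-\psi)^2\}^{1/2}\le C\{\sigma_n+\beta(\bar\varepsilon,\bar\delta)\}\le C'\big[\sigma_n\{\log(2JK)\}^{1/2}+\beta(\varepsilon_{\min},\delta_{\min})\big],$$
where $C$ and $C'$ are universal constants.

If any one candidate has error $O(n^{-1/2})$, the risk is $O[\sigma_n\{\log(2JK)\}^{1/2}]$. Poorly built candidates therefore cost at most a logarithmic factor. For bounded $J$ and $K$, the rate is that of an oracle who knows the best pair.

### 4.4 Variance estimation and inference

Let $\varphi=\mu(X)+Aw(X)\{Y-\mu(X)\}$. Its variance $V$ is the semiparametric efficiency bound (Hahn, 1998). We estimate it by
$$\hat V=\frac1n\sum_{i=1}^n\{\hat\mu(X_i)+A_iW_iZ_i-\hat\psi\}^2 .$$

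**Theorem 4.** Let the law of the data, the scores and $M$ depend on $n$. Suppose that Assumptions 1–3 hold and that

- (i) $1/e(X)$ is uniformly integrable and $V$ is bounded away from zero;
- (ii) $\varepsilon\to0$, $\delta\to0$ and $I=o(n^{-1/2})$;
- (iii) $M\to\infty$ and $\Lambda(M/n)=o(n^{-1/2})$.

Then $n\,\mathbb E(\hat\psi-n^{-1}\sum_i\varphi_i)^2\to0$, $\hat V-V\to0$ in probability, and
$$(n/\hat V)^{1/2}(\hat\psi-\psi)\to\mathcal N(0,1)\quad\text{in distribution}.$$

Under (i), $\Lambda(x)=o(\sqrt x)$ uniformly, so some diverging $M$ always satisfies (iii). In Example 1, $M=\lceil\log n\rceil$ works for every $\kappa>1$. The condition on $I$ cannot be weakened uniformly over the classes (4): the proof of Theorem 2 constructs indistinguishable mixtures whose targets differ by a multiple of $\int\hat w^*\bar\eta\,\bar r$.

## 5 Matching estimator of the quantile treatment effect

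The same matches serve for the whole outcome distribution, and Assumption 3 can be dropped. Let $F(q)=\mathbb P\{Y(1)\le q\}$, with $\xi$-quantile $q_\xi$. Let $\hat F(q\mid x)\in[0,1]$ be a jointly measurable estimate of $\mathbb P(Y\le q\mid A=1,X=x)$, with error $r_q(x)$.

Define $\hat F(q)$ by (2), with $M=1$, outcome $\mathbf 1(Y\le q)$ and prognostic score $\hat F(q\mid\cdot)$. Since $\hat F$ need not be monotone, we invert it by rearrangement (Chernozhukov et al., 2010):
$$\hat q_\xi=q_L+\int_{q_L}^{q_U}\mathbf 1\{\hat F(q)<\xi\}\,dq .$$

**Theorem 5.** Suppose that Assumptions 1 and 2 hold, that $q_\xi\in[q_L,q_U]$, and that $|F(q)-\xi|\ge f_0|q-q_\xi|$ on this interval for some $f_0>0$. Then
$$\mathbb E|\hat q_\xi-q_\xi|\le\frac4{f_0}\Big(22\,\sigma_n+20\sup_q\int_0^1w^*\eta^*r_q^*\,ds\Big).$$

The bounds for the two arms add to give one for the quantile treatment effect. Section S6 shows that the order cannot be improved for the median.

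## 6 Comparison with weighting estimators

For a measurable function $h:[0,1]\to[0,\infty)$, write $h_i=h\{\hat e(X_i)\}$. Consider the AIPW estimator and its normalized version, with $0/0=0$:
$$\frac1n\sum_i\{\hat\mu(X_i)+h_iA_iZ_i\},\qquad \frac1n\sum_i\hat\mu(X_i)+\frac{\sum_ih_iA_iZ_i}{\sum_ih_iA_i}. \tag{5}$$
This family includes all prespecified rules for trimming or clipping the weights.

Let $X$ be uniform on $(0,1)$ and $e(X)=X^{1/\kappa}$. Let $\mathcal D_n$ be the set of outcome laws and scores for which either $\hat e=e$ or $\delta\le n^{-1/2}$. This is the usual setting of double robustness.

**Theorem 6.** For every $\kappa>0$ there is $c>0$ such that, for all large $n$ and every $h$, each estimator in (5) has maximal root mean squared error over $\mathcal D_n$ at least $c\,n^{-\kappa/(2\kappa+1)}$. Here $h$ may depend on $n$ and $\kappa$. The estimator (2) with $M=1$ has maximal root mean squared error at most $42\,\sigma_n$.

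By Table 1, the gap is a power of $n$ for every $\kappa$. For $\kappa=2$, matching attains $n^{-1/2}$, whereas no estimator in (5) does better than $n^{-2/5}$. A correct propensity score calls for large weights, while an incorrect one calls for small weights, and no fixed rule can serve both cases.

## 7 Discussion

We have determined the minimax risk for treatment effect estimation with black-box scores under arbitrary overlap, and shown that rank matching attains it adaptively. This gives a precise form to the advantage of matching over weighting that Yang and Zhang (2020) observed numerically.

The results have limits. They use independently trained scores and, for means, bounded outcomes. The classes (4) allow undetectable perturbations of the outcome regression. An analyst who can trust a parametric model to extrapolate excludes these perturbations and may beat $\sigma_n$. Theorem 4 covers only a finite efficiency bound, whereas Dorn (2026) obtains inference beyond that case under different error conditions. Theorem 6 does not cover weights that are recalibrated on the data. Finally, we do not claim that our constants or the logarithmic factor in Theorem 3 are sharp.

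# Supplementary Material

Section S1 collects facts about rearrangements and proves Lemma 1. Sections S2–S7 prove Theorems 1–6 in order. We write $r_i=r(X_i)$, $e_i=e(X_i)$, and so on.

## S1 Rearrangements and proof of Lemma 1

We use four standard facts (Bennett and Sharpley, 1988, Chapter 2).

- **(R1)** $\int|f_1f_2f_3|\,d\nu\le\int_0^1f_1^*f_2^*f_3^*\,ds$. This follows from the layer-cake formula, because an intersection has measure at most that of its smallest member.
- **(R2)** Hardy's lemma: if $f_1,f_2\ge0$ and $\int_0^xf_1\le\int_0^xf_2$ for all $x$, then $\int f_1k\le\int f_2k$ for every nonincreasing $k\ge0$.
- **(R3)** $\int_0^xf^*=\min_{\lambda\ge0}\{\lambda x+\int(|f|-\lambda)_+\,d\nu\}$.
- **(R4)** Ryff's theorem: on an atomless measure space of finite mass $m$, every $f\ge0$ equals $f^*\circ S$ almost everywhere, for some measure-preserving map $S$ into $(0,m)$.

By (R1), the supremum defining $\beta$ may be restricted to nonincreasing $f_1$ and $f_2$. By (R2), $\Lambda\le c\hat\Lambda$ then implies $\beta\le c\hat\beta$. Scaling $f_1$ and $f_2$ shows that $\beta(\lambda\varepsilon,\delta)\le\lambda\beta(\varepsilon,\delta)$ for $\lambda\ge1$, and that
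$$\beta(\varepsilon+s,\delta+s')\le\beta(\varepsilon,\delta)+\beta(s,1)+\beta(1,s'). \tag{S1}$$
Also, $\beta$ is symmetric. The choices $f_1\equiv n^{-1/2}$ and $f_1=\mathbf 1_{(0,1/n)}$ give $\max\{n^{-1/2},\Lambda(1/n)\}\le\sigma_n$.

*Proof of Lemma 1.* Write $\omega=\omega(x,y)$. Let $w_x$ equal $\Lambda(x)/x$ on $(0,x)$ and $w^*$ elsewhere. Then
$$\omega^2=x\int_0^yw_x^2=x\int_0^yw^*w_x .$$
The pair $f_1=(xw_x/\omega)\mathbf 1_{(0,y)}$, $f_2=\mathbf 1_{(0,y)}$ is admissible and gives the value $\omega$. For the upper bound, split the integral at $x$ and $y$:
$$\int_0^1 w^*f_1f_2\le\Lambda(x)+\Big(x\int_x^yw^{*2}\Big)^{1/2}+w^*(y)\sqrt{xy}.$$
Each of the three terms is at most $\omega$. ∎

## S2 Proof of Theorem 1

Let $i_1<\dots<i_N$ be the positions of the treated units, and put $i_0=0$. Let $z_l=Z_{i_l}$ and $G_l=i_l-i_{l-1}$ for $1\le l\le N$, and set both to zero for other $l$. We call $(i_{l-1},i_l]$ the $l$th gap. Then $|z_l|\le1$ and
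$$W_{i_l}=\frac1M\sum_{m=0}^{M-1}G_{l-m},\qquad\text{so that}\qquad \sum_iA_iW_i^2\le\sum_lG_l^2. \tag{S2}$$

*Proof of Lemma 2.* Let $\Gamma_l=\sum_{m=0}^{M-1}(1-m/M)z_{l+m}$. Then $|\Gamma_l|\le M$, $\Gamma_{N+1}=0$, and
$$\Gamma_l-\Gamma_{l+1}=z_l-\frac1M\sum_{m=1}^Mz_{l+m}=Y_{i_l}-\tilde\mu_{i_l}.$$
Summation by parts and the monotonicity of $h$ give
$$\Big|\sum_ih_iA_i(Y_i-\tilde\mu_i)\Big|\le 2M\max_ih_i .$$
Finally, $n\hat\psi=\sum_i\tilde\mu_i+\bar Z_1$ and $|\bar Z_1|\le1$. ∎

**Step 1: a representation of the bias.** Let $h$ be a bounded nonnegative nonincreasing function of $\hat e$, and consider a generic unit $(X,A,Y)$. Let $\bar Z_+$ be $M^{-1}$ times the sum of $Z$ over the first $M$ treated units ranked strictly above it. Define $\bar r_+$ in the same way from $r$.

Both are independent of $(A,Y)$ given $X$. The donors are determined by the covariates and treatments, so
$$\mathbb E(\bar Z_+\mid X)=\mathbb E(\bar r_+\mid X)=:\rho(X).$$
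Taking expectations in Lemma 2 gives
$$\big|\mathbb E\hat\psi-\psi-\mathbb E\{(he-1)(r-\rho)\}\big|\le\frac{1+2M\sup h}{n}. \tag{S3}$$

Let $\Phi(t)=(|t|-\lambda)_+$ with $\lambda\ge0$. Each treated unit is among the $M$ successors of at most $M$ treated units. Two applications of Jensen's inequality therefore give
$$\int\Phi(\rho)\,d\nu\le\mathbb E\{A\,\Phi(\bar r_+)\}\le\frac1n\,\mathbb E\sum_iA_i\Phi(r_i)=\int\Phi(r)\,d\nu .$$
By (R3) and (R2),
$$\int k\rho^*\le\int k\,r^*\quad\text{for every nonincreasing }k\ge0. \tag{S4}$$

**Step 2: the oracle weights.** Define
$$B=\{\eta>1/2\},\qquad x=\max\{\nu(B),M/n\},\qquad H=\Lambda(x)/x,\qquad h=\min(1/g,\,2H).$$
Then $H\ge1$. Also $H\ge w^*(x)$, so that $\nu(w>H)\le x$. For $b\ge0$ we have $\mathbb E(|he-1|b)=\int|h-w|\,b\,d\nu$. We split this integral into three parts.

- On $B$, $|h-w|\le w+2H$. Since $w^*$ and $b^*$ are nonincreasing, Chebyshev's integral inequality gives $H\int_0^xb^*\le\int_0^xw^*b^*$. By (R1), this part is at most $3\int_0^xw^*b^*$.
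- On $B^c\cap\{1/g>2H\}$, we have $e\le2g<1/H$. Hence $w>H$ and $|he-1|\le1$. This part is at most $\int_0^xw^*b^*$.
- On $B^c\cap\{1/g\le2H\}$, we have $|he-1|=|e-g|/g\le2\eta$. This part is at most $2\int_0^1w^*\eta^*b^*$.

Take $b=|r|$, and then $b=|\rho|$ together with (S4). This gives
$$\mathbb E|(he-1)(r-\rho)|\le8\int_0^xw^*r^*+4I .$$
Since $\eta^*\ge1/2$ on $(0,\nu(B))$ and $r^*\le1$, we have $\int_0^xw^*r^*\le2I+\Lambda(M/n)$.

The right side of (S3) is at most $5MH/n$. This is at most $5\Lambda(M/n)$, because $\Lambda$ is concave and $x\ge M/n$. Together these give the bias bound.

**Step 3: second moments of the weights.** Define
$$Q_M=\frac1{M^2}\sum_{i,i'=1}^n\Big(M-\sum_{\min(i,i')\le k<\max(i,i')}A_k\Big)_+ .$$
Since $M^2\sum_jA_jW_j^2=\sum_{i,i'}|\mathcal J_i\cap\mathcal J_{i'}|$, we have $\sum_jA_jW_j^2\le Q_M$ and $\sum_lG_l^2\le Q_1$. We claim that, for any ordering of the units determined by their covariates,
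$$\mathbb E(Q_M\mid X_1,\dots,X_n)\le\Big(1+\frac1M\Big)\sum_{k=1}^n\frac1{e_k}. \tag{S5}$$

To see this, let $\pi_m(t)=\mathbb E\{M-\mathrm{Bin}(m,t)\}_+$. This function is convex in $t$, being the Bernstein polynomial of a convex function.

By Hoeffding (1956), the expectation of a convex function of a sum of independent Bernoulli variables is largest, for a given mean, when the success probabilities are equal. Hence the term of $Q_M$ for a window of $m$ units has conditional mean at most $M^{-2}m^{-1}\sum_k\pi_m(e_k)$, where the sum is over the window.

Each unit lies in at most $m$ windows of length $m$. Moreover, a Bernoulli$(t)$ counting process spends an expected time $1/t$ at each level, so
$$\sum_{m\ge1}\pi_m(t)=\frac{M(M+1)}{2t}-M .$$
Adding the $n$ diagonal terms and the two orders of each pair gives
$$M^2\,\mathbb E(Q_M\mid X_1,\dots,X_n)\le nM+\sum_k\Big\{\frac{M(M+1)}{e_k}-2M\Big\},$$
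which proves (S5).

Now put $H_0=w^*(1/n)$, and call a unit *rare* if $w_i>H_0$. Let $N_0$ be the number of rare units, and let $Q_1'$ be $Q_1$ computed from the remaining units. Splitting each gap into its rare and other units gives $\sum_lG_l^2\le2N_0^2+2Q_1'$.

We have $\mathbb P(w>H_0)\le\Lambda(1/n)\le\sigma_n$. By Lemma 1,
$$\frac1n\,\mathbb E(w;\,w\le H_0)=\frac1n\int_{w\le H_0}w^2\,d\nu\le\Big(\frac{H_0}n\Big)^2+\frac1n\int_{1/n}^1w^{*2}\le\omega(1/n,1)^2\le\sigma_n^2 .$$
Applying (S5) to the remaining units, we obtain
$$\mathbb E\sum_lG_l^2\le2(n^2\sigma_n^2+n)+4n^2\sigma_n^2\le8n^2\sigma_n^2. \tag{S6}$$

**Step 4: the variance.** Let $T=n\hat\psi$, and let $T^{(k)}$ be the same total computed without unit $k$. The Efron–Stein inequality (Boucheron et al., 2013, Theorem 3.1) states that
$$\mathbb V(T)\le\mathbb E\sum_k(T-T^{(k)})^2 .$$
Deleting a control unit removes only its own term $\tilde\mu_k$. If the treated unit $k=i_l$ is deleted, the units in gap $l-m$, for $0\le m<M$, replace $z_l$ by $z_{l-m+M}$. Thus
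$$T-T^{(k)}=\tilde\mu_k+A_k(W_kZ_k-F_k),\qquad F_{i_l}=\frac1M\sum_{m=0}^{M-1}G_{l-m}\,z_{l-m+M}. \tag{S7}$$
Since $|\tilde\mu_k|\le2$ and $|F_k|\le W_k$, we have $(T-T^{(k)})^2\le8+8A_kW_k^2$. By (S2) and (S6),
$$\mathbb V(\hat\psi)\le\frac8n+64\,\sigma_n^2\le72\,\sigma_n^2 .$$
Finally, (3) follows from $\Lambda(1/n)\le\sigma_n$. ∎

## S3 Proof of Theorem 2 and Corollary 1

**Upper bounds.** Under (4), the function $(r^*-\bar r)_+$ takes values in $[0,1]$ and has norm at most $n^{-1/2}$. Hence $I\le\int w^*\bar\eta\,\bar r+\sigma_n$. By (3), $\Lambda\le2\hat\Lambda$ and (R2), the risk is at most $84\hat\sigma_n+40\int\hat w^*\bar\eta\,\bar r$.

For the corollary, use $I\le2\beta(\varepsilon_0,\delta_0)\le4\hat\beta(\varepsilon_0,\delta_0)$.

**Setting for the lower bounds.** Take $Y(0)=0$ and $Y(1)$ binary. Let $d\hat\nu=\hat e\,dP_X$. By (R4), there is a map $S$ that carries $\hat\nu$ to Lebesgue measure on $(0,\mathbb E\hat e)$ and satisfies $1/\hat e=\hat w^*\circ S$. Then $\mathbb Ef(S)=\int_0^1\hat w^*f\,ds$ for every bounded $f$.

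**The noise term.** Let $0\le f\le1$ and $\|f\|_2\le n^{-1/2}$. Compare the laws with $e=\hat e$ and with $\mu=\hat\mu$ or $\mu=\hat\mu+f(S)/8$. Both satisfy (4).

Their chi-squared divergence is at most $(16/3)/(64n)=1/(12n)$. By Pinsker's inequality, the $n$-fold products are within total variation distance $24^{-1/2}<1/2$. The targets differ by $\int\hat w^*f/8$. Le Cam's two-point bound, maximized over $f$, gives a minimax risk of at least $\hat\sigma_n/32$.

**The product term.** We use a mixture argument in the manner of Robins et al. (2009) and Jin and Syrgkanis (2024). Extend $\bar\eta$ and $\bar r$ by zero beyond $1$, and put
$$a=\bar\eta(2S)\,\mathbf 1(\hat e\le1/2),\qquad b=\bar r(2S).$$
Partition the covariate space into $L$ cells of probability $1/L$. Let $\zeta(x)=\pm1$ be constant on cells, with independent fair signs. Define
$$e_\zeta=\hat e\Big(1+\frac{\zeta a}2\Big),\qquad \mu_\zeta^\pm=\hat\mu\pm\frac{\zeta b}{8(1+\zeta a/2)}. \tag{S8}$$

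These are valid probabilities, and we check (4).

- Since $e_\zeta\ge\hat e/2$, we have $\Lambda(x)\le\hat\Lambda(2x)\le2\hat\Lambda(x)$.
- Since $\eta\le a$ and $\nu\le2\hat\nu$, we have $\nu\{\eta>\bar\eta(s)\}\le2\hat\nu(S<s/2)\le s$. Thus $\eta^*\le\bar\eta$.
- Since $|r|\le b$, the same argument gives $r^*\le\bar r$.

Both $e_\zeta$ and $e_\zeta\mu_\zeta^\pm$ are affine in $\zeta$, with averages $\hat e$ and $\hat e\hat\mu$. If the $n$ covariate values fall in distinct cells, averaging over the signs therefore gives the same conditional law of the data for both choices of $\pm$. The two mixtures are consequently within total variation distance $n^2/L$.

The targets are $\mathbb E\hat\mu\pm D(\zeta)$, where $D(\zeta)$ is a sum of $L$ independent terms, each bounded by $1/(4L)$. Its variance tends to zero as $L\to\infty$, and its mean is
$$-\frac1{16}\,\mathbb E\frac{ab}{1-a^2/4}\le-\frac{\mathbb E(ab)}{16}.$$
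Letting $L\to\infty$ with $n$ fixed shows that the minimax risk is at least $\mathbb E(ab)/16$.

Let $s_0=\hat\nu(\hat e\le1/2)$. The probability measure $\hat w^*ds$ gives mass $p$ to $(0,s_0)$, and $\bar\eta\,\bar r$ and $\hat w^*$ are nonincreasing. Therefore
$$\mathbb E(ab)=\int_0^{s_0}\hat w^*(s)\bar\eta(2s)\bar r(2s)\,ds\ge p\int_0^1\hat w^*(s)\bar\eta(2s)\bar r(2s)\,ds\ge\frac p2\int_0^1\hat w^*\bar\eta\,\bar r\,ds .$$
Averaging the two lower bounds proves Theorem 2.

**Lower bound in Corollary 1.** Take any nonincreasing $\bar\eta$ and $\bar r$ with $\|\bar\eta\|_2\le\varepsilon_0$ and $\|\bar r\|_2\le\delta_0$. In (S8), both $(\sqrt{e_\zeta}-\sqrt{\hat e})^2$ and $(\sqrt{1-e_\zeta}-\sqrt{1-\hat e})^2$ are at most $\hat e\,a^2/4$. Hence both Hellinger errors are at most $\varepsilon_0$, and $\delta\le\delta_0$.

The two-point laws also belong to the class, because $\delta_0\ge n^{-1/2}$. Now take the supremum over $\bar\eta$ and $\bar r$. In all these laws, the ATE equals $\psi$. ∎

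## S4 Proof of Theorem 3

Let $d_j$ be the Hellinger error of $e^j$, and put $D=\mathbb E\{(e^k-e^j)^2/(e^j+e^k)\}$. Then $D$ lies between one and two times the squared Hellinger distance from $e^j$ to $e^k$. Hence
$$d_k^2/2-d_j^2\le D\le4(d_j^2+d_k^2).$$
With $v=|\sqrt e-\sqrt{e^j}|$, we have $|e-e^j|\le2v\sqrt{e^j}+v^2$ and $e\le2e^j+2v^2$. It follows that
$$\mathbb EU_{jk}=\mathbb E\frac{(e^k-e^j)(e-e^j)}{e^j+e^k}-\frac D2\le2d_j\sqrt D+d_j^2-\frac D2\le6d_j^2-\frac{d_k^2}8,$$
$$\mathbb EU_{jk}^2\le\tfrac52D+2d_j^2\le12(d_j^2+d_k^2).$$
Also $|U_{jk}|\le1$ and $U_{jk}=-U_{kj}$.

Let $j_0$ minimize $d_j$, and let $y>0$. By Bernstein's inequality and a union bound, with probability at least $1-\exp(-y)$,
$$\mathbb P_n'U_{j_0k}\le\Delta-\frac{d_k^2}{16}\quad\text{for all }k,\qquad\text{where }\Delta=C\Big(d_{j_0}^2+\frac{\log J+y}{n}\Big).$$
On this event, the selected index $\hat\jmath$ satisfies
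$$\frac{d_{\hat\jmath}^2}{16}-\Delta\le\mathbb P_n'U_{\hat\jmath j_0}\le\max_k\mathbb P_n'U_{j_0k}\le\Delta .$$
Integrating over $y$ gives $\mathbb E\varepsilon^4\le C\bar\varepsilon^4$ for the selected score.

Step 2 of Section 3.3 is the same rule with
$$U_{jk}=A(\mu^k-\mu^j)\{Y-(\mu^j+\mu^k)/2\}.$$
If $d_j$ now denotes the $L^2(\nu)$ error, this contrast has mean $(d_j^2-d_k^2)/2$ and second moment at most $2(d_j^2+d_k^2)$. The same argument gives $\mathbb E\delta^4\le C\bar\delta^4$.

Conditionally on the validation sample, apply (3) with
$$I\le2\beta(\varepsilon,\delta)\le2\max(1,\varepsilon/\bar\varepsilon)\max(1,\delta/\bar\delta)\,\beta(\bar\varepsilon,\bar\delta).$$
The Cauchy–Schwarz inequality gives the first bound of the theorem. The second follows from (S1) and $\beta(s,1)\le\max(1,s\sqrt n)\,\sigma_n$. ∎

## S5 Proof of Theorem 4

For an array $(c_i)$, write $\|c\|^2=n^{-1}\mathbb E\sum_ic_i^2$. By (i), $\mathbb Ew$ is bounded.

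**Step 1: the weights converge.** Fix $L$. Apply the bias bound of Theorem 1 to the artificial outcome $\min(w,L)/L$ with prognostic score zero. Since $\int w^*\eta^*\le2\varepsilon(\mathbb Ew)^{1/2}\to0$,
$$\frac1n\,\mathbb E\sum_iA_iW_i\min(w_i,L)-\mathbb E\min(w,L)\to0 .$$
Letting $L\to\infty$ and using (i) gives $n^{-1}\mathbb E\sum_iA_iW_iw_i\ge\mathbb Ew-o(1)$.

By (S5), $\|AW\|^2\le(1+1/M)\,\mathbb Ew$. Also $\|Aw\|^2=\mathbb Ew$. Expanding the square gives
$$\|A(W-w)\|\to0. \tag{S9}$$
In particular, $\lim_{L\to\infty}\limsup_n\|AW\mathbf 1(W>L)\|=0$.

**Step 2: linearization.** By (S7),
$$T-T^{(k)}-\varphi_k=-r_k+A_k(W_k-w_k)Z_k+A_kw_kr_k+\bar Z_{k+1}-A_kF_k. \tag{S10}$$
We show that each term on the right tends to zero in norm.

The second term does so by (S9). For the first and third,
$$\mathbb Er^2\le L\delta^2+\mathbb P(w>L),\qquad \|Awr\|^2\le L^2\delta^2+\mathbb E(w;\,w>L),$$
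and we let $n\to\infty$ and then $L\to\infty$.

For the last two terms, write $Z=u+r$ with $u=Y-\mu(X)$. Given the covariates and treatments, the $u_i$ of the treated units are independent and centered, with $|u_i|\le1$.

- The $u$-part of $\bar Z_{k+1}$ has squared norm at most $1/M$.
- By Jensen's inequality, the $r$-part of $\bar Z_{k+1}$ has squared norm at most $n^{-1}\mathbb E\sum_iA_iW_ir_i^2\le\|AW\|\,\delta$.
- By (S5), the $u$-part of $A_kF_k$ has squared norm at most $(nM)^{-1}\mathbb E\sum_lG_l^2\le2\,\mathbb Ew/M$.

It remains to treat the $r$-part $F^r_k$ of $F_k$. It satisfies $|F_k^r|\le W_k$ and
$$\frac1n\,\mathbb E\sum_kA_k|F_k^r|\le\frac1n\,\mathbb E\sum_{l\le N-M}G_l\,|r_{i_{l+M}}|\le(2\,\mathbb Ew)^{1/2}\delta\to0 .$$
The inequality $(F_k^r)^2\le L|F^r_k|+W_k^2\mathbf 1(W_k>L)$ and Step 1 then give $\|AF^r\|\to0$.

Applying the Efron–Stein inequality to $T-\sum_i\varphi_i$, we obtain
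$$n\,\mathbb V\Big(\hat\psi-\frac1n\sum_i\varphi_i\Big)\to0 .$$
The mean of this difference is $o(n^{-1/2})$ by Theorem 1, (ii) and (iii).

**Step 3: studentization.** By (i), $\varphi^2$ is uniformly integrable. Hence the Lindeberg central limit theorem applies to $\varphi$, and the weak law of large numbers applies to $\varphi^2$.

The difference $\hat\mu(X_k)+A_kW_kZ_k-\varphi_k$ is the sum of the first three terms of (S10), so it tends to zero in norm. Therefore $\hat V-V\to0$ in probability, and Slutsky's lemma completes the proof. ∎

## S6 Proof of Theorem 5

Let $R$ be the expression in parentheses in the theorem. By (3), $\mathbb E\{\hat F(q)-F(q)\}^2\le R^2$ for every $q$.

If $\mathbf 1\{\hat F(q)<\xi\}\ne\mathbf 1(q<q_\xi)$, then $|\hat F(q)-F(q)|\ge f_0|q-q_\xi|$. By Fubini's theorem and Markov's inequality,
$$\mathbb E|\hat q_\xi-q_\xi|\le\int_{-\infty}^\infty\min\Big(1,\frac{R^2}{f_0^2t^2}\Big)dt=\frac{4R}{f_0}.\qquad∎$$

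For optimality, take $\hat\mu\equiv1/2$ in Section S3. Replace the binary outcome $Y(1)$ by $1-Y(1)+U$, where $U$ is an independent uniform variable on $(0,1)$. This carries the same information.

Let $\hat F(\cdot\mid x)$ be the uniform distribution function on $(0,2)$, so that $|r_q|\le|r|$. The new outcome has density $\psi$ on $(0,1)$ and $1-\psi$ on $(1,2)$, and both are at least $1/4$. Its median is $1/(2\psi)$ if $\psi\ge1/2$, and $2-1/\{2(1-\psi)\}$ otherwise. Thus $\psi$ is a $2$-Lipschitz function of the median, and the lower bound of Theorem 2 transfers with a factor $1/2$.

## S7 Proof of Theorem 6

On $\mathcal D_n$, either $I=0$ or $I\le\sigma_n$, so (3) gives the upper bound.

For the lower bound, take $\hat\mu=0$ and $Y(1)=\mu(X)$. Let $\bar e=\mathbb Ee=\kappa/(1+\kappa)$ and $L=n^{1/(2\kappa+1)}$, so that $L^{-\kappa}=(L/n)^{1/2}$. We show that the error is at least a constant times $L^{-\kappa}$.

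**The unnormalized estimator.** Suppose first that $\sup h\le L$. Take $\hat e=e$ and $\mu=\mathbf 1\{e\le1/(2L)\}$. The absolute bias is at least $(2L)^{-\kappa}/2$.

Otherwise, $h(t_0)>L$ for some $t_0$. Take $\hat e\equiv t_0$ and $\mu\equiv n^{-1/2}$. The bias is at least $(L\bar e-1)n^{-1/2}$, which exceeds $L^{-\kappa}$ for large $n$.

**The normalized estimator.** Suppose first that $h(t_0)\le L\,h(t_1)$ for all $t_0$ and $t_1$. Take $\hat e=e$ and $\mu=\mathbf 1(e\le t)$, with $t=\bar e/(2L)$. The estimator is at most $L$ times the sample mean of $\mu$ among the treated. Its expectation is therefore at most $Lt^{\kappa+1}/\bar e=t^\kappa/2$, whereas $\psi=t^\kappa$.

Otherwise, $h(t_0)>L\,h(t_1)$ for some $t_0$ and $t_1$. For large $n$, choose $B\subset\{e\ge1/2\}$ with $\nu(B)=1/L$. Let $\hat e=t_0$ on $B$ and $\hat e=t_1$ elsewhere, and take $\mu=L^{-\kappa}\mathbf 1_B$. Then $\delta^2=1/n$.

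With probability tending to one, $B$ contains at least $n/(2L)$ treated units. These units then carry at least one third of the total weight, so the estimator is at least $L^{-\kappa}/3$. On the other hand, $\psi\le2L^{-\kappa-1}$. ∎
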